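\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newtheorem*{example*}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Price of Oracle Efficiency in Smoothed Online Classification\\ via Masked Directional Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

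\begin{document}
\maketitle

\begin{abstract}
We consider online classification against a $\sigma$-smooth adversary. The learner knows the base measure and reaches a class of at most $2^d$ hypotheses through an empirical risk minimization oracle. With unlimited oracle calls, the regret is $O(\sqrt{dT})$. The best oracle-efficient bound is $\widetilde O(\sqrt{dT}\,\sigma^{-1/4})$, and earlier lower bounds apply only to running times below about $\sqrt{d/\sigma}$. It has been open whether a learner running in time polynomial in $T$, $d$ and $1/\sigma$ can avoid the power of $1/\sigma$. We show that it cannot, and that the exponent $1/4$ is optimal. For every $\eps>0$, small $\sigma$ and $d\ge C_\eps\log^2(1/\sigma)$, any learner making at most $\exp\{c_\eps d/\log(1/\sigma)\}$ calls has worst-case regret $\Omega(\min\{T,\sqrt{dT}\,\sigma^{-1/4+\eps}\})$. The learner may be improper and may use arbitrary real weights. The proof writes the event that a call leaks a future label as the sign of a difference of two maxima. It then controls this sign by presenting the future hypotheses as a sparse perturbation of a random direction. The same construction determines the optimal exponents on small domains. It also rules out oracle-efficient first-order regret bounds for i.i.d.\ contexts with adversarial costs.
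\end{abstract}

\section{Introduction}\label{sec:intro}

Online algorithms for large hypothesis classes are usually built on an offline solver. The learner never lists the class. It passes a weighted data set to an empirical risk minimization (ERM) oracle and receives a best-fitting hypothesis. It is called oracle-efficient if it needs only polynomially many such calls. Against worst-case contexts, oracle-efficient learning is impossible in general \cite{HK16}.

Smoothed analysis is the standard way around this obstacle \cite{RST11,HRS21}. The adversary must draw each context from a distribution whose density with respect to a base measure is at most $1/\sigma$. For a class of VC dimension $d$ and a known base measure, the minimax regret over $T$ rounds is of order $\sqrt{dT}$, up to logarithmic factors in $T$ and $1/\sigma$ \cite{HRS21}. Oracle-efficient learners exist as well \cite{BDGR22,HHSY22}, but their regret is polynomial in $1/\sigma$. The best bound for binary classification, due to Haghtalab, Han, Shetty and Yang \cite{HHSY22}, is
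\begin{equation}\label{eq:upper}
\widetilde O\bigl(\sqrt{dT}\,\sigma^{-1/4}\bigr).
\end{equation}

The closest lower bounds are in the same two papers. They adapt the construction of \cite{HK16} and show that a proper learner must pay a power of $1/\sigma$ if its total running time is below roughly $\sqrt{d/\sigma}$. This does not cover polynomial-time learners. The algorithm behind \eqref{eq:upper} already uses more time than that. The authors of \cite{HHSY22} therefore left open whether an efficient learner can improve on \eqref{eq:upper}. In particular, they asked whether sublinear regret requires time exponential in $d$ once $d/\sigma\gg T^2$.

\begin{example*}[Size of the gap]
Let $\sigma=T^{-3}$ and $d=\lceil\log^3T\rceil$, and let the class have $2^d$ members. Exponential weights has regret $O(\sqrt T\log^{3/2}T)$, while \eqref{eq:upper} is vacuous. The earlier lower bounds allow a learner with running time $T^2$ to match exponential weights. Our results show that, for large $T$, every learner with $\mathrm{poly}(T)$ calls has regret at least $T/32$ on some such class.
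\end{example*}

The difficulty is that polynomially many calls are powerful. They suffice to try every context with every label, to put arbitrary weights on the whole domain, and to optimize any convex function over the convex hull of the class. A hard class must keep future labels out of the oracle's answers for all of these calls, and it must still be small.

Our argument has a parallel in the work of Li and Shen \cite{LS26}, who study inference for combinatorial optimizers. They decide whether an optimizer belongs to a given subclass through the sign of a max-difference, which in our notation is
\[
\Delta(g;V,W)=\max_{h\in V}\ip{g}{h}-\max_{h\in W}\ip{g}{h}.
\]
They ask how large a perturbation must be to change that sign, and they treat its direction and its magnitude separately. A finite random set of directions stands in for all directions, and only the candidates that can attain the maximum are compared. In our setting, we take $V$ to be hypotheses that reveal nothing new and $W$ to be hypotheses that encode future labels. We then design the class so that the available perturbation is too small to change the sign. No theorem of \cite{LS26} is needed.

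Informally, the construction works as follows. A \emph{mask} is a fixed set of $e^{O(\kappa)}$ random sign vectors. For a spread-out query $g$, its best member scores a large multiple of $\sqrt\kappa\,\|g\|_2$. A hidden family of size $e^k$ is written on a secret $1/r$ fraction of the coordinates of a uniformly random sign vector. Except with probability $O(e^{-\kappa})$, its best member scores at most of order
\[
\underbrace{\sqrt\kappa\,\|g\|_2}_{\text{random direction}}
\;+\;
\underbrace{\sqrt{k/r}\,\|g\|_2}_{\text{perturbation}} .
\]
The mask therefore wins once $r\gtrsim k/\kappa$. We play $p$ hidden games one after another and replace each game not yet started by a mask. The resulting game can be hidden in turn, with $r\asymp p$. Each level of this recursion multiplies the number of mistakes by $p$ and the domain size by $O(p^2)$. It adds only $O(p\kappa)$ to the logarithm of the class size. This gives about $d\sigma^{-1/2}$ mistakes, and label noise turns them into regret $\sqrt{dT}\,\sigma^{-1/4}$.

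The paper makes three contributions. First, it shows that the exponent in \eqref{eq:upper} is optimal for all learners with up to $\exp\{c\,d/\log(1/\sigma)\}$ calls. The lower bound loses a factor $\sigma^\eps$ in general. It loses only a constant when $d$, divided by the logarithm of the number of calls, is at least a power of $1/\sigma$. This answers the question of \cite{HHSY22}, up to a logarithmic factor in the exponent of the running time.

Second, it determines the optimal exponents for worst-case contexts on a domain of $n$ points. The regret is $\sqrt T(nd)^{1/4}$ and the realizable mistake bound is $\sqrt{nd}$, up to factors $(n/d)^{\eps}$.

Third, it shows that i.i.d.\ contexts with adversarial costs admit no oracle-efficient first-order bound. Every efficient learner can be forced to pay $T^{1/3-\eps}$ on an instance in which some hypothesis pays nothing.

\subsection{Related literature}

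One line of work studies smoothed online learning with oracles. The papers \cite{BDGR22,HHSY22} assume sampling access to the base measure. Later work removes this assumption \cite{BRS24,Bla25}. Most recently, Voitovych, Block, Rakhlin and Shetty \cite{VBRS26} obtained regret $\widetilde O(d\sqrt{T/\sigma})$ with one oracle call per round. When the base measure is unknown, a power of $1/\sigma$ is needed for statistical reasons. In our setting the base measure is known, and the cause is purely computational.

A second line concerns worst-case contexts. The lower bound of \cite{HK16}, and the exponential mistake lower bounds for consistency and ERM oracles \cite{KS24,AHR25}, use domains exponentially large in the dimension of the class. See also \cite{AADDF23,AHR26} for algorithms and for trade-offs with the number of calls. On a domain of $n$ points, follow-the-perturbed-leader has regret of order $n^{1/4}\sqrt T$ in $n$ and $T$ \cite{SKS16,HHSY22}. We are not aware of an earlier lower bound that is polynomial in $n$ and allows $\mathrm{poly}(n)$ calls.

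A third line concerns i.i.d.\ contexts with adversarial losses. Oracle-efficient learners now attain near-optimal worst-case regret with full information \cite{BH26a} and with bandit feedback \cite{BH26b}. First-order bounds for contextual bandits were requested in \cite{AKLLS17} and obtained, without oracle efficiency, in \cite{ABL18}. Our third result shows that the two properties cannot be combined when the costs are adversarial. It says nothing about i.i.d.\ costs.

Several of our tools are classical. Masks are $\eps$-nets in the sense of \cite{HW87}, and we count halfspaces by Chow's argument \cite{Chow61}. The split of a Rademacher sum into large and small coefficients follows \cite{MS90}, and the same split underlies the geometry of random sign polytopes \cite{GH02,LPRT05}. Coupling the true oracle with a truncated one is standard in lower bounds for convex optimization \cite{NY83,WS16}. The passage from mistakes to regret by repeating noisy examples follows \cite{BPS09}. The hiding theorem and the recursion built on it are, to our knowledge, new.

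\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $\II(\cdot)$ for an indicator. Logarithms are natural. For a nonempty $V\subseteq\{\pm1\}^X$ and $g\in\RR^X$, let $\psi_V(g)=\max_{h\in V}\ip gh$, so that $\Delta(g;V,W)=\psi_V(g)-\psi_W(g)$. The restriction of $g$ to a set $I$ is $g_I$. A halfspace is a set $\{v\in\{\pm1\}^X:\ip gv\ge\theta\}$, and its measure is its probability under the uniform distribution. Throughout, $A=10^3$ and $C_0=10^6$. We have not optimized constants.

\subsection*{Paper Organization}
Section~\ref{sec:setup} defines the oracle model and three learning problems. Section~\ref{sec:method} builds the hard classes. Section~\ref{sec:theory} states the results, and Section~\ref{sec:conclusion} lists what remains open. All proofs are in the appendix.

\section{Problem Setup}\label{sec:setup}

Let $X$ be a finite ordered domain, and let $\cH\subseteq\{\pm1\}^X$ have at most $2^d$ members. The VC and Littlestone dimensions of $\cH$ are then at most $d$. In round $t\in[T]$ the learner sees a context $x_t$, predicts $\hat y_t\in\{\pm1\}$, and receives a label $y_t$. Its regret is
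\[
\Reg_T=\sum_{t=1}^T\II(\hat y_t\ne y_t)-\min_{h\in\cH}\sum_{t=1}^T\II(h(x_t)\neq y_t).
\]

The learner knows $X$ and all numerical parameters. It reaches $\cH$ only through the oracle
\[
\cO_{\cH}(g)=\mathop{\rm arg\,max}_{h\in\cH}\ip gh,\qquad g\in\RR^X,
\]
which returns the whole vector $h$ and breaks ties lexicographically. Any loss is affine in $h(x)\in\{\pm1\}$. One call therefore solves any weighted ERM problem, with weights of either sign and a data set of any size. A \emph{$Q$-call learner} makes at most $Q$ calls in total, whatever answers it receives. It may be randomized and improper, and its other computation is unrestricted.

We treat three problems.

\begin{example}[Smoothed classification]\label{ex:smooth}
The base measure is uniform on $X$. The adversary is $\sigma$-smooth if, given the past, $x_t$ takes each value with probability at most $1/(\sigma|X|)$. The problem is \emph{realizable} if $y_t=h^*(x_t)$ for some $h^*\in\cH$ and all $t$.
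\end{example}

\begin{example}[Small domain]\label{ex:small}
The contexts are arbitrary and $|X|=n$.
\end{example}

\begin{example}[I.i.d.\ contexts with adversarial costs]\label{ex:hybrid}
The contexts are i.i.d.\ uniform on $X$. In place of a label, the adversary chooses a cost function $c_t:\{\pm1\}\to\{0,1\}$, which may depend on $x_t$. The learner pays $c_t(\hat y_t)$ and then sees all of $c_t$.
\end{example}

To remove ties, we attach a perturbed query to each $g$. Let $\eta$ be the smallest positive gap between two values of $\ip g\cdot$ on the cube, with $\eta=1$ if $g=0$. Put
\[
g^\sharp=g+\tfrac\eta2\,(2^{-1},2^{-2},\dots,2^{-|X|}).
\]
Then $\ip{g^\sharp}\cdot$ is injective on the cube, and $\cO_V(g)$ is its maximizer over $V$ for every nonempty $V$. Hence
\begin{equation}\label{eq:sign}
\Delta(g^\sharp;V,W)\ge0\quad\Longrightarrow\quad\cO_{V\cup W}(g)=\cO_V(g).
\end{equation}
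A call thus gives no information about $W$ as long as one max-difference is nonnegative.

\begin{remark}
As in \cite{HK16,BDGR22,HHSY22}, the lower bounds concern learners that treat the class as a black box. They do not restrict algorithms that exploit a description of a particular class.
\end{remark}

\section{Method}\label{sec:method}

We first describe the random object from which the hard instances are drawn, and then construct it.

\subsection{Masked Chains}

A \emph{chain} on $X$, with $M$ stages and block size $b$, is defined on a finite probability space. It consists of:
\begin{itemize}
\item a random target $h^*\in\{\pm1\}^X$;
\item random blocks $B_1,\dots,B_M\subseteq X$, each of size $b$;
\item random nonempty families $D_1,\dots,D_M\subseteq\{\pm1\}^X$;
\item $\sigma$-fields $\cG_1\subseteq\dots\subseteq\cG_M$.
\end{itemize}
Let $\lambda_j$ be the restriction of $h^*$ to $B_j$, and let $\cG_j^+$ be generated by $\cG_j$ and $\lambda_j$. We require:
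\begin{itemize}
\item[(C1)] $h^*\in D_M$, the sets $B_j$ and $D_j$ are $\cG_j$-measurable, and $\cG_j^+\subseteq\cG_{j+1}$ for $j<M$.
\item[(C2)] Given $\cG_j$, the vector $\lambda_j$ is uniform on $\{\pm1\}^{B_j}$.
\end{itemize}
In stage $j$ the adversary will ask for labels on $B_j$. The field $\cG_j$ contains what the learner is allowed to know when that stage starts.

Write $F_j=D_j\cup\dots\cup D_M$. The hypothesis class will be $\cH=F_1$. The chain is \emph{$\delta$-masked} by a deterministic set $D_0$ if, for every fixed $g\in\RR^X$:
\begin{itemize}
\item[(M1)] $\PP\{\Delta(g;D_j,F_j)<0\mid\cG_j^+\}\le\delta$ for all $j\in[M]$.
\item[(M2)] $\PP\{\Delta(g;D_0,F_1)<0\}\le\delta$.
\end{itemize}
Condition (M1) keeps later stages out of the oracle's answers. Condition (M2) allows the chain to be used inside a larger one.

\subsection{Recursive Construction}\label{sec:construction}

Fix integers $p\ge2$ and $\kappa\ge1$, and put $b=p\kappa$ and $r=2Ap$. The chain of level $0$ has one stage, with
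\[
X=B_1=[b],\qquad D_0=D_1=\{\pm1\}^b .
\]
Its target is uniform and $\cG_1$ is trivial. We pass from one level to the next in two steps.

\emph{Hiding.} Let $X'=X\times[r]$. Draw $\tau:X\to[r]$ and $s\in\{\pm1\}^{X'}$ uniformly, independently of each other and of the chain. For $h\in\{\pm1\}^X$, define $\iota(h)\in\{\pm1\}^{X'}$ by
\begin{equation}\label{eq:iota}
\iota(h)(x,i)=
\begin{cases}
s(x,i)\,h(x),& i=\tau(x),\\
s(x,i),& i\ne\tau(x).
\end{cases}
\end{equation}
The hidden chain has target $\iota(h^*)$, families $\iota(D_j)$ and blocks $\{(x,\tau(x)):x\in B_j\}$. Its $j$th field is generated by $\cG_j$, $\tau$ and $s$. Its mask $U$ is a smallest subset of $\{\pm1\}^{X'}$ that meets every halfspace of measure at least $e^{-800\kappa}$.

\emph{Concatenation.} Take $p$ independent copies of the hidden chain on disjoint copies of $X'$, and index them by a superscript $i\in[p]$. The new stages are the pairs $(i,j)$ in lexicographic order. The target is $(h^{*1},\dots,h^{*p})$, and stage $(i,j)$ has block $B^i_j$ and family
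\begin{equation}\label{eq:concat}
D_{(i,j)}=\{h^{*1}\}\times\dots\times\{h^{*(i-1)}\}\times D^i_j\times U^{p-i}.
\end{equation}
Its field is generated by $\cG^i_j$ and all the randomness of copies $1,\dots,i-1$. The new mask is $D_0=U^p$.

A member of $D_{(i,j)}$ thus agrees with the target on the finished copies and follows the current copy. On the copies not yet started, it ranges over the mask.

\section{Theory}\label{sec:theory}

We first show that the construction is masked, and then derive the lower bounds.

\subsection{Masking Guarantees}

The first theorem holds for every query, including sparse queries and queries with rapidly decaying weights.

\begin{theorem}[Hiding]\label{thm:hide}
Let $\kappa\ge1$ and $r\ge276$ be integers with $r|X|\le e^\kappa$. Let $\iota$ and $U$ be as in Section~\ref{sec:construction}. Then $|U|\le e^{A\kappa}$. Moreover, for every nonempty $D\subseteq\{\pm1\}^X$ with $\log|D|\le(r-1)\kappa$ and every $g\in\RR^{X\times[r]}$,
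\[
\PP\bigl\{\Delta(g;U,\iota(D))<0\bigr\}\le4e^{-\kappa}.
\]
\end{theorem}

Section~\ref{pf:hide} contains the proof. Iterating the theorem gives the hard classes.

\begin{corollary}[Long masked chains]\label{cor:chain}
Let $L\ge1$, and suppose that $n:=b(2Ap^2)^L\le e^\kappa$. The chain of level $L$ lives on $n$ points and has $M=p^L$ stages with block size $b$. It is $8p^Le^{-\kappa}$-masked, and $|F_1|\le2^{2ALb}$ always holds.
\end{corollary}

See Section~\ref{pf:chain} for the proof.

\begin{remark}[Role of localization]
The logarithm of the size of the hidden class grows with the level. A union bound over the whole class would force $r$ to grow as well. Condition (M2) avoids this. The maximum over the hidden class is bounded by the maximum over its mask, whose logarithmic size is at most $Ap\kappa$ at every level. This is why a constant $p$ already gives an exponent close to the optimal one.
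\end{remark}

\subsection{Regret Lower Bounds}

The number of levels trades the query budget against the constant in the bound.

\begin{assumption}\label{asp:budget}
The positive integers $L,d,Q$ and the smoothness parameter $\sigma>0$ satisfy
\[
\sigma\le C_0^{-L},\qquad d\ge C_0\,L\,\sigma^{-1/(2L)}\log(Qd/\sigma).
\]
\end{assumption}

\begin{theorem}[Lower bound for all $Q$-call learners]\label{thm:main}
Suppose that Assumption~\ref{asp:budget} holds, and put
\[
m=C_0^{-L}\,d\,\sigma^{-1/2}.
\]
There is a domain $X$ with $|X|\le d/\sigma$ with the following property. For every $T$, every $Q$-call learner and each statement below, some class with $|\cH|\le2^d$ and some oblivious adversary make the statement true.
\begin{enumerate}
\item[(i)] The adversary is $\sigma$-smooth and $\EE\,\Reg_T\ge\frac1{32}\min\{T,\sqrt{Tm}\}$.
\item[(ii)] The adversary is $\sigma$-smooth and realizable, and the expected number of mistakes is at least $\frac1{16}\min\{T,m\}$.
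\item[(iii)] In Example~\ref{ex:hybrid}, provided $T\ge d\sigma^{-3/2}$, some $h^*\in\cH$ has total cost zero and the learner's expected total cost is at least $m/16$.
\end{enumerate}
\end{theorem}

Section~\ref{pf:main} contains the proof. For fixed $L$, part (i) matches \eqref{eq:upper} up to a constant and the logarithms hidden there. Letting $L$ grow gives the largest query budget.

\begin{corollary}[Optimality of the exponent]\label{cor:eps}
For every $\eps\in(0,1/4)$ there is a constant $C_\eps$ with the following property. If
\[
\sigma\le1/C_\eps\qquad\text{and}\qquad d\ge C_\eps\log(1/\sigma)\log(Qd/\sigma),
\]
then the conclusions of Theorem~\ref{thm:main} hold with $m=d\sigma^{-1/2+\eps}$.
\end{corollary}

If $Q$ is polynomial in $T$, $d$ and $1/\sigma$, the condition asks only that $d$ be at least of order $\log(1/\sigma)\log(Td/\sigma)$. The next corollary specializes the result to the three examples.

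\begin{corollary}\label{cor:examples}
For every $\eps\in(0,1/4)$ there is a constant $C_\eps$ such that the following statements hold for classes with at most $2^d$ members.
\begin{enumerate}
\item[(a)] Let $T\ge C_\eps d$ and $1/\sigma\ge(T/d)^{2+\eps}$. A $Q$-call learner whose expected regret is below $T/32$ on all instances of Example~\ref{ex:smooth} must have
\[
Q\ge T^{-3}\exp\Bigl\{\frac{d}{C_\eps\log(T/d)}\Bigr\}.
\]
\item[(b)] In Example~\ref{ex:small}, let $n\ge C_\eps d$ and $d\ge C_\eps\log(n/d)\log(Qn)$. Put $m=\sqrt{nd}\,(d/n)^\eps$. Every $Q$-call learner has worst-case expected regret at least $\frac1{32}\min\{T,\sqrt{Tm}\}$. In the realizable case, its worst-case expected number of mistakes is at least $\frac1{16}\min\{T,m\}$.
\item[(c)] In Example~\ref{ex:hybrid}, let $T\ge C_\eps d$ and $d\ge C_\eps\log(T/d)\log(QT)$. Every $Q$-call learner has expected cost at least $\frac1{16}d\,(T/d)^{1/3-\eps}$ on some instance in which a hypothesis has cost zero.
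\end{enumerate}
\end{corollary}

Both corollaries are proved in Section~\ref{pf:cor}.

\begin{remark}[Sharpness]
The bound \eqref{eq:upper} is sublinear when $1/\sigma\ll(T/d)^2$, up to logarithms. Part (a) therefore locates the threshold for efficient learning. In the other direction, $O(|X|2^d)$ calls suffice to list the class by a depth-first search over prefixes, after which exponential weights applies. The exponent of the query budget is thus optimal up to a logarithmic factor. The regret bound in (b) matches the upper bound $O(\sqrt T(nd)^{1/4})$ of \cite{HHSY22}, up to the factor $(n/d)^{\eps/2}$.
\end{remark}

\begin{remark}[First-order bounds]
Take $d=\lceil\log^3T\rceil$ in part (c). No learner with $\mathrm{poly}(T)$ calls can then have regret polynomial in $d$, $\log T$ and the cost of the best hypothesis. The statement is proved for full feedback, so it also holds for bandit feedback. With unlimited calls, the halving algorithm pays at most $d$ on the same instances.
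\end{remark}

The mistake bound in (b) is also tight. The following statement is a variant of the standard random playout argument \cite{CS11,RSS12}. We include its proof in Section~\ref{pf:upper} for completeness.

\begin{proposition}\label{prop:upper}
In the realizable case of Example~\ref{ex:small}, some learner with $O(n^2T\log(2T))$ calls makes at most $3\sqrt{nd}+1$ mistakes in expectation.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

The factor $\sigma^{-1/4}$ in oracle-efficient smoothed classification cannot be removed, or replaced by a smaller power, by spending polynomially more time. The reason is geometric. A large family that is written on a small secret part of the domain lies below a much smaller mask in almost every direction the learner can name.

Two gaps remain. Our query lower bound is $\exp\{\Omega(d/\log(1/\sigma))\}$, and we do not know whether $2^{\Omega(d)}$ holds uniformly in $\sigma$. We also do not know whether the loss $\sigma^\eps$ is necessary when $d$ is polylogarithmic in $1/\sigma$.

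\appendix
\renewcommand{\thesection}{S.\arabic{section}}

\section{Proofs of Main Theorems}

\subsection{Proof of Theorem~\ref{thm:hide} (Hiding)}\label{pf:hide}

We use two lemmas, proved in Sections~\ref{pf:net} and~\ref{pf:tail}.

\begin{lemma}\label{lem:net}
For $N\ge1$ and $\alpha\in(0,1)$, some subset of $\{\pm1\}^N$ with at most $\lceil(N+1)^2/\alpha\rceil$ points meets every halfspace of measure at least $\alpha$.
\end{lemma}

\begin{lemma}\label{lem:tail}
Let $f$ be a vector with $\|f\|_\infty\le a$ and $\|f\|_2=\beta$, and let $v$ be a uniform sign vector. For every integer $\ell\ge1$,
\[
\PP\Bigl\{\ip fv\ge\tfrac12\bigl(\sqrt\ell\,\beta-\ell a\bigr)\Bigr\}\ge(3/32)^\ell .
\]
\end{lemma}

Apply Lemma~\ref{lem:net} with $N=r|X|\le e^\kappa$ and $\alpha=e^{-800\kappa}$. This gives $|U|\le5e^{802\kappa}\le e^{A\kappa}$.

Fix $g$ and put $\nu=276\kappa$. If $g$ has at most $\nu$ nonzero coordinates, the halfspace $\{v:\ip gv\ge\|g\|_1\}$ has measure at least $2^{-\nu}\ge e^{-800\kappa}$. Then $\psi_U(g)=\|g\|_1$, and the max-difference is nonnegative.

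Otherwise, let $I$ index $\nu$ coordinates of largest absolute value, and put
\[
a=\min_{z\in I}|g_z|>0,\qquad \beta=\|g_{I^c}\|_2>0,\qquad
\theta=\|g_I\|_1+8\sqrt\kappa\,\beta-128\kappa a .
\]
We show that $\psi_U(g)\ge\theta$ always, and that $\psi_{\iota(D)}(g)\le\theta$ with probability at least $1-4e^{-\kappa}$.

\emph{The mask.} A uniform $v$ has the sign of $g$ on all of $I$ with probability $2^{-\nu}$. Independently, Lemma~\ref{lem:tail} with $\ell=256\kappa$ gives
\[
\ip{g_{I^c}}{v_{I^c}}\ge8\sqrt\kappa\,\beta-128\kappa a
\]
with probability at least $(3/32)^{256\kappa}$. Since $276\log2+256\log(32/3)<800$, the halfspace $\{v:\ip gv\ge\theta\}$ has measure at least $e^{-800\kappa}$. It therefore meets $U$.

\emph{The hidden family.} Let $R=\{(x,\tau(x)):x\in X\}$ and $u=\beta/\sqrt{r\kappa}$. Define
\[
\phi_z=\begin{cases}1,&z\in I,\\ \min\{1,g_z^2/u^2\},&z\notin I,\end{cases}
\qquad
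Z=\sum_{z\in R}\phi_z,\qquad
J=\{z\in R\setminus I:|g_z|<u\}.
\]
Consider the following four events:
\begin{align*}
E_1&=\{Z\le5\kappa\},\\
E_2&=\bigl\{\#\{z\in I:g_zs_z<0\}\ge\nu/4\bigr\},\\
E_3&=\bigl\{\ip{g_{I^c}}{s_{I^c}}\le\sqrt{2\kappa}\,\beta\bigr\},\\
E_4&=\Bigl\{\max_{h\in D}\sum_{z\in J}g_z\bigl(\iota(h)_z-s_z\bigr)\le\sqrt{40\kappa}\,\beta\Bigr\}.
\end{align*}

The variable $Z$ is a sum over $x\in X$ of independent terms in $[0,1]$. Because $r\ge276$,
\[
\EE Z\le\frac{\nu+\beta^2/u^2}{r}=\frac{276\kappa}r+\kappa\le2\kappa .
\]
Hence $\EE e^Z\le e^{2(e-1)\kappa}$, and Markov's inequality gives $\PP(E_1^c)\le e^{-\kappa}$. Hoeffding's inequality gives $\PP(E_2^c)\le e^{-\nu/8}\le e^{-\kappa}$ and $\PP(E_3^c)\le e^{-\kappa}$.

Now condition on a value of $\tau$ for which $E_1$ holds. Then
\[
\sum_{z\in J}g_z^2\le u^2Z\le5\beta^2/r .
\]
For fixed $h$, the sum in $E_4$ is a Rademacher sum in $s$. Its coefficients are $0$ or $-2g_z$, so their squares add up to at most $20\beta^2/r$. By Hoeffding's inequality, it exceeds $\sqrt{40\kappa}\,\beta$ with probability at most $e^{-r\kappa}$. A union bound over $D$ gives $\PP(E_1\cap E_4^c)\le e^{-\kappa}$. All four events thus hold with probability at least $1-4e^{-\kappa}$.

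On these events, take $w=\iota(h)$ with $h\in D$. The vector $w$ equals $s$ outside $R$. By $E_2$, it has the wrong sign on at least $\nu/4-|R\cap I|$ coordinates of $I$, and each of these costs at least $2a$. Therefore
\[
\ip{g_I}{w_I}\le\|g_I\|_1-\frac{\nu a}2+2a\,|R\cap I| .
\]
Outside $I$ we have $|g_z|\le a$, so $E_3$ and $E_4$ give
\[
\ip{g_{I^c}}{w_{I^c}}\le\sqrt{2\kappa}\,\beta+\sqrt{40\kappa}\,\beta+2a\,|R\setminus(I\cup J)| .
\]
Every $z\in R\setminus J$ has $\phi_z=1$. Hence $|R\cap I|+|R\setminus(I\cup J)|\le Z\le5\kappa$. Adding the two displays and using $\sqrt2+\sqrt{40}<8$, we obtain
\[
\ip gw\le\|g_I\|_1-138\kappa a+10\kappa a+8\sqrt\kappa\,\beta=\theta . \qed
\]

\subsection{Proof of Corollary~\ref{cor:chain} (Long masked chains)}\label{pf:chain}

Put $\delta_0=0$ and $\delta_l=p(\delta_{l-1}+4e^{-\kappa})$. We prove by induction on $l\le L$ that the object of level $l$ has these properties:
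\begin{itemize}
\item it is a chain on $b(2Ap^2)^l$ points with $p^l$ stages;
\item it is $\delta_l$-masked by a set $D_0$ with $\log|D_0|\le Ap\kappa$;
\item $\log|D_j|\le b+lAb$ for every stage $j$.
\end{itemize}
All of this is immediate for $l=0$. Suppose it holds at level $l-1$.

\emph{Hiding.} The pair $(\tau,s)$ is independent of the chain. The new labels are the old ones multiplied by signs that are measurable in the new fields. Conditions (C1) and (C2) are therefore preserved.

Given $(\tau,s)$, we have $\ip g{\iota(h)}=c+\ip{\tilde g}h$, where
\[
\tilde g(x)=g(x,\tau(x))\,s(x,\tau(x))
\]
and $c$ does not depend on $h$. Consequently,
\[
\Delta(g;\iota(V),\iota(W))=\Delta(\tilde g;V,W)\qquad\text{for all }V,W.
\]
Condition (M1) for the old chain, applied to $\tilde g$, gives (M1) for the hidden chain with the same error $\delta_{l-1}$.

In the same way, (M2) gives $\psi_{\iota(F_1)}(g)\le\psi_{\iota(D_0)}(g)$ except with probability $\delta_{l-1}$. The set $D_0$ is deterministic, $\log|D_0|\le Ap\kappa\le(r-1)\kappa$, and $r|X|\le n\le e^\kappa$. Theorem~\ref{thm:hide} therefore gives $\psi_{\iota(D_0)}(g)\le\psi_U(g)$ except with probability $4e^{-\kappa}$. The hidden chain is thus $\delta'$-masked by $U$, where $\delta'=\delta_{l-1}+4e^{-\kappa}$.

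\emph{Concatenation.} Conditions (C1) and (C2) follow from \eqref{eq:concat} and the independence of the copies. The target of each copy lies in the last family of that copy. Hence
\[
F_{(i,j)}\subseteq\{h^{*1}\}\times\dots\times\{h^{*(i-1)}\}\times F^i_j\times\prod_{i'>i}\bigl(F_1^{i'}\cup U\bigr).
\]
Write $g=(g^1,\dots,g^p)$. The maximum over a product is the sum of the maxima over its factors. So $\Delta(g;D_{(i,j)},F_{(i,j)})\ge0$ whenever
\[
\Delta(g^i;D_j^i,F_j^i)\ge0
\qquad\text{and}\qquad
\Delta(g^{i'};U,F_1^{i'})\ge0\ \text{ for all }i'>i .
\]
Condition on $\cG^+_{(i,j)}$. The first inequality fails with probability at most $\delta'$, by (M1) for copy $i$ and its independence from the earlier copies. Each of the others fails with probability at most $\delta'$, by (M2) and the independence of copy $i'$ from $\cG^+_{(i,j)}$. This proves (M1) with error $p\delta'=\delta_l$.

The inclusion $F_{(1,1)}\subseteq\prod_i(F_1^i\cup U)$ proves (M2) for the mask $U^p$ in the same way. Moreover, $\log|U^p|\le Ap\kappa=Ab$. By \eqref{eq:concat}, the bound on $\log|D_j|$ grows by at most $Ab$. The domain grows by the factor $rp=2Ap^2$. This completes the induction.

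Finally, $\delta_L=4e^{-\kappa}\sum_{l=1}^Lp^l\le8p^Le^{-\kappa}$, and
\[
\log|F_1|\le L\log p+b+LAb\le(A+2)Lb\le2ALb\log2 . \qed
\]

\subsection{Proof of Theorem~\ref{thm:main} (Lower bound)}\label{pf:main}

\emph{Parameters.} Set
\[
p=\Bigl\lfloor\bigl(\sigma^{-1/L}/(2A)\bigr)^{1/2}\Bigr\rfloor,\qquad
\kappa=\Bigl\lfloor\frac d{2ALp}\Bigr\rfloor,\qquad
b=p\kappa,\qquad M=p^L,\qquad n=b(2Ap^2)^L .
\]
Assumption~\ref{asp:budget} gives $p\ge2$ and $d/(2ALp)\ge500\log(Qd/\sigma)$. In particular, $\kappa\ge\log(128Qd/\sigma)$. By construction,
\begin{equation}\label{eq:params}
\frac nb\le\frac1\sigma,\qquad M\le\sigma^{-1/2},\qquad\frac d{4AL}\le b\le\frac d{2AL}.
\end{equation}
Thus $n\le d/\sigma\le e^\kappa$, and Corollary~\ref{cor:chain} applies. It yields a $\delta$-masked chain with
\[
Q\delta\le8QMe^{-\kappa}\le\frac1{16},
\]
whose class $\cH=F_1$ has at most $2^d$ members. Since $p\ge(\sigma^{-1/L}/(8A))^{1/2}$ and $4A\sqrt{8A}\le C_0$,
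\begin{equation}\label{eq:m}
bM\ge\frac{d\sigma^{-1/2}}{4AL\,(8A)^{L/2}}\ge m .
\end{equation}

We draw the instance from this chain. It suffices to prove each bound on average over the chain, since some realization then attains it. Once the realization is fixed, each adversary below is oblivious.

\emph{The ideal run.} Each adversary assigns round $t$ to a stage $j(t)$ by a deterministic nondecreasing schedule. Its context and feedback in round $t$ are functions of $B_{j(t)}$, $\lambda_{j(t)}$ and a random element $\omega$ that is independent of the chain. We include the learner's coins in $\omega$.

In the \emph{real run}, calls are answered by $\cO_\cH$. In the \emph{ideal run}, calls made in round $t$ are answered by $\cO_{V_{j(t)}}$, where
\[
V_j=D_1\cup\dots\cup D_j .
\]
Both runs use the same chain and the same $\omega$. The next lemma is proved in Section~\ref{pf:couple}.

\begin{lemma}\label{lem:couple}
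The real and ideal runs coincide with probability at least $1-Q\delta$.
\end{lemma}

\emph{Proof of (i).} Put
\[
S=\max\{b,\lceil T/M\rceil\},\qquad j(t)=\lceil t/S\rceil,\qquad\gamma=\frac14\sqrt{\frac b{2S}}\le\frac14 .
\]
Let $I_1,I_2,\dots$ be i.i.d.\ uniform on $[b]$, and let $x_t$ be the $I_t$th element of $B_{j(t)}$. By \eqref{eq:params}, this adversary is $\sigma$-smooth. The label is $y_t=\xi_th^*(x_t)$, where the $\xi_t$ are independent signs with $\PP(\xi_t=1)=\frac12+\gamma$. Since $h^*\in\cH$ and $\xi_t$ is independent of $(\hat y_t,x_t,h^*)$, the real run satisfies
\begin{equation}\label{eq:regret}
\EE\,\Reg_T\ge2\gamma\sum_{t=1}^T\PP\{\hat y_t\ne h^*(x_t)\}.
\end{equation}

Consider round $t$ of the ideal run, and write $j=j(t)$. Let $N_t$ count the earlier rounds $t'$ of stage $j$ with $I_{t'}=I_t$, so that $\EE N_t\le S/b$. Condition on all of the following:
\begin{itemize}
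\item the field $\cG_j$, the indices $I_1,\dots,I_t$ and the learner's coins;
\item the values of $h^*$ on $B_j\setminus\{x_t\}$;
\item the signs $\xi_{t'}$ of all earlier rounds except those $N_t$ rounds.
\end{itemize}
By (C2), $h^*(x_t)$ is still a uniform sign. The sets $V_1,\dots,V_j$ are $\cG_j$-measurable, so the ideal oracle is now a fixed function. Hence $\hat y_t$ is a function of the $N_t$ noisy copies of $h^*(x_t)$.

The Kullback--Leibler divergence between the two possible laws of one copy is
\[
2\gamma\log\frac{1+2\gamma}{1-2\gamma}\le16\gamma^2 .
\]
By Pinsker's inequality, the conditional probability that $\hat y_t\ne h^*(x_t)$ is at least $\frac12(1-\gamma\sqrt{8N_t})$. By Jensen's inequality, the unconditional probability is at least
\[
\tfrac12\bigl(1-\gamma\sqrt{8S/b}\bigr)=\tfrac14 .
\]
Lemma~\ref{lem:couple} shows that it is at least $\frac18$ in the real run.

Since $S\le2\max\{b,T/M\}$, inequality \eqref{eq:regret} gives
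\[
\EE\,\Reg_T\ge\frac{\gamma T}4\ge\frac1{32}\min\bigl\{T,\sqrt{TbM}\bigr\}.
\]
Part (i) now follows from \eqref{eq:m}.

\emph{Proof of (ii).} Put $S=\lceil b/2\rceil$ and $j(t)=\min\{M,\lceil t/S\rceil\}$. Draw $x_t$ as in (i), and set $y_t=h^*(x_t)$. For $t\le MS$ we have
\[
\PP(N_t=0)\ge1-\frac{S-1}b\ge\frac12 .
\]
When $N_t=0$, the conditioning used in (i) fixes $\hat y_t$ and leaves $h^*(x_t)$ uniform. Each such round is therefore a mistake with probability at least $\frac14$ in the ideal run, and at least $\frac18$ in the real run. The expected number of mistakes is at least
\[
\tfrac18\min\{T,MS\}\ge\tfrac1{16}\min\{T,m\}.
\]

\emph{Proof of (iii).} Put $S=\lceil n/2\rceil$ and $j(t)=\min\{M,\lceil t/S\rceil\}$. The i.i.d.\ contexts are part of $\omega$. The costs are
\[
c_t(y)=\II\bigl\{x_t\in B_{j(t)},\ y\ne h^*(x_t)\bigr\},
\]
so $h^*$ has total cost zero. By \eqref{eq:params}, $MS\le Mn\le d\sigma^{-3/2}\le T$.

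Call a round $t\le MS$ \emph{fresh} if $x_t\in B_{j(t)}$ and $x_t$ has not appeared earlier in the same stage. Each such $t$ is fresh with probability at least
\[
\frac bn\Bigl(1-\frac{S-1}n\Bigr)\ge\frac b{2n}.
\]
In a fresh round of the ideal run, condition on $\cG_{j(t)}$, on $\omega$, and on the values of $h^*$ on $B_{j(t)}\setminus\{x_t\}$. This fixes $\hat y_t$ and leaves $h^*(x_t)$ uniform.

Let $Y$ be the cost paid in fresh rounds. In the ideal run,
\[
\EE Y\ge MS\cdot\frac b{4n}\ge\frac{bM}8 .
\]
Since $0\le Y\le bM$ in both runs, Lemma~\ref{lem:couple} gives $\EE Y\ge bM/8-bM/16\ge m/16$ in the real run. \qed

\subsection{Proofs of Corollaries~\ref{cor:eps} and~\ref{cor:examples}}\label{pf:cor}

For Corollary~\ref{cor:eps}, take $C_\eps=C_0^{1+1/\eps}$ and
\[
L=\Bigl\lfloor\frac{\eps\log(1/\sigma)}{\log C_0}\Bigr\rfloor .
\]
The condition $\sigma\le1/C_\eps$ gives $L\ge1$, and hence $L\ge\eps\log(1/\sigma)/(2\log C_0)$. It follows that
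\[
C_0^L\le\sigma^{-\eps},\qquad\sigma^{-1/(2L)}\le C_0^{1/\eps},\qquad L\le\log(1/\sigma).
\]
Assumption~\ref{asp:budget} therefore holds, and $C_0^{-L}d\sigma^{-1/2}\ge d\sigma^{-1/2+\eps}$.

Each part of Corollary~\ref{cor:examples} follows from Corollary~\ref{cor:eps}, after enlarging the constant.

For (a), put $\sigma'=(T/d)^{-2-\eps}\ge\sigma$. Every $\sigma'$-smooth adversary is $\sigma$-smooth. With $\eps'=\eps/(4+2\eps)$ we have
\[
d(\sigma')^{-1/2+\eps'}=T,\qquad \log(1/\sigma')\le3\log(T/d),\qquad d/\sigma'\le T^3 .
\]
If $Q$ is below the stated bound, Corollary~\ref{cor:eps} applies with $(\sigma',\eps')$. Part (i) of Theorem~\ref{thm:main} then gives regret at least $T/32$.

For (b), take $\sigma=d/n$. The hard domain has at most $n$ points. Pad it to exactly $n$ points with contexts on which every hypothesis equals $+1$. A learner for the padded problem yields a learner for the original one with the same number of calls. Parts (i) and (ii) apply with $m=d(n/d)^{1/2-\eps}$.

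For (c), take $\sigma=(d/T)^{2/3}$, so that $T=d\sigma^{-3/2}$ and $d/\sigma\le T$. Part (iii) applies with $m=d\sigma^{-1/2+\eps}\ge d(T/d)^{1/3-\eps}$. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}\label{pf:upper}

For nonempty $V$, let $w(V)=\EE\,\psi_V(s)$, where $s$ is a uniform sign vector. The function $w$ is monotone under inclusion, and
\[
0\le w(V)\le\sqrt{2n\log|V|}.
\]

Let $V$ be the set of hypotheses consistent with the past, and let $V_\pm=\{h\in V:h(x_t)=\pm1\}$. To optimize over $V_\pm$, add weight $n+1$ with the required sign to each constrained coordinate of $s$. One such call shows whether $V_\pm$ is empty and, if it is not, returns $\psi_{V_\pm}(s)$. If $x_t$ has appeared before, or if one of the two sets is empty, the label is determined and the learner predicts it.

Suppose both sets are nonempty. Choosing the side that agrees with $s_{x_t}$ shows that
\[
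w(V)\ge1+\tfrac12\bigl\{w(V_+)+w(V_-)\bigr\}.
\]
The learner estimates each $w(V_\pm)$ to within $\frac12$, with failure probability at most $1/(2T^2)$. By Hoeffding's inequality, $O(n^2\log(2T))$ calls suffice. It predicts the side with the larger estimate.

Suppose all estimates are accurate. After a mistake with true label $y$, we have $w(V_{-y})\ge w(V_y)-1$, and hence $w(V_y)\le w(V)-\frac12$. There are then at most $2w(\cH)\le3\sqrt{nd}$ mistakes. Some estimate fails with probability at most $1/T$, which adds at most $1$ to the expectation. \qed

\section{Proofs of Technical Results}

\subsection{Proof of Lemma~\ref{lem:net}}\label{pf:net}

A halfspace $H=\{v:\ip gv\ge\theta\}$ is determined by $|H|$ and $\sum_{v\in H}v$. Indeed, if a set $H'$ has the same size and the same sum, then
\[
\sum_{v\in H\setminus H'}\bigl(\ip gv-\theta\bigr)=\sum_{v\in H'\setminus H}\bigl(\ip gv-\theta\bigr).
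\]
The left side is nonnegative, and the right side is negative unless $H'\subseteq H$. Hence $H'=H$.

The size takes at most $2^N+1$ values, and so does each coordinate of the sum. There are thus at most $(2^N+1)^{N+1}\le2^{(N+1)^2}$ halfspaces.

Draw $\lceil(N+1)^2/\alpha\rceil$ independent uniform points. They miss a given halfspace of measure at least $\alpha$ with probability at most $e^{-(N+1)^2}$. By a union bound, they meet all such halfspaces with positive probability. \qed

\subsection{Proof of Lemma~\ref{lem:tail}}\label{pf:tail}

Distribute the coordinates over $\ell$ groups one at a time, always adding to a group with the smallest sum of squares. At the end, these sums differ by at most $a^2$. Each group $G$ therefore satisfies $\|f_G\|_2^2\ge\beta^2/\ell-a^2$, and so
\[
\|f_G\|_2\ge\beta/\sqrt\ell-a .
\]

The variable $Y_G=\ip{f_G}{v_G}$ is symmetric and satisfies $\EE Y_G^4\le3\|f_G\|_2^4$. The Paley--Zygmund inequality, applied to $Y_G^2$, gives
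\[
\PP\bigl\{Y_G\ge\tfrac12\|f_G\|_2\bigr\}\ge\frac12\cdot\frac{(3/4)^2}3=\frac3{32}.
\]
This also holds when $f_G=0$. The groups are independent. On the intersection of these $\ell$ events, $\ip fv\ge\frac12(\sqrt\ell\,\beta-\ell a)$. \qed

\subsection{Proof of Lemma~\ref{lem:couple}}\label{pf:couple}

We work in the ideal run. By (C1) and induction over the steps of the interaction, everything the learner sees up to the end of stage $j$ is measurable with respect to $\cG_j^+$ and $\omega$.

For $q\le Q$, let $g_q$ be the $q$th query, and let $E_{q,j}$ be the event that this query is made in stage $j$. The event $E_{q,j}$, and the vector $g_q^\sharp$ on that event, are measurable with respect to $\cG_j^+$ and $\omega$. Since $\omega$ is independent of the chain, (M1) gives
\[
\PP\bigl(E_{q,j}\cap\{\Delta(g_q^\sharp;D_j,F_j)<0\}\bigr)\le\delta\,\PP(E_{q,j}).
\]
For fixed $q$, the events $E_{q,j}$ are disjoint. Summing over $j$ and $q$ shows that, with probability at least $1-Q\delta$, none of these max-differences is negative.

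On that event, each query made in stage $j$ satisfies $\Delta(g_q^\sharp;V_j,F_j)\ge0$, because $D_j\subseteq V_j$. Since $\cH=V_j\cup F_j$, implication \eqref{eq:sign} gives $\cO_\cH(g_q)=\cO_{V_j}(g_q)$. By induction on $q$, the real run makes the same queries and receives the same answers as the ideal run. \qed

\end{document}
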